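# The Curie–Weiss Potts limit theorems from the ordinary central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandolfo, Ruiz and Wouts determined the fluctuations of the Curie–Weiss Potts model for all $\beta,h\ge0$, with parameters that may depend on the number of spins. Their results are the Gaussian limits, the probabilities of coexisting phases, and the quartic limit at the end of the critical line. We give a short, self-contained proof of all of them. Away from the endpoint, the Potts measure is exactly an i.i.d. measure reweighted by $e^{\beta|W|^2/2}$, where $W$ is the normalized fluctuation. At the endpoint, it is a one-parameter mixture of measures of this kind. One lemma, a consequence of the classical central limit theorem, handles both cases. The phase diagram is not assumed.

## 1. The theorem

Fix an integer $q\ge2$ and put $r=q-1$. Let $\Omega$ be the set of probability vectors in $\mathbb R^q$, and let $e_1,\dots,e_q$ be the standard basis. For $\beta,h\ge0$ and $y\in\Omega$, set
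$$H(y)=\frac\beta2|y|^2+hy_1,\qquad f(y)=\sum_i y_i\log y_i-H(y).$$
Throughout, $(\beta_n,h_n)\to(\beta,h)$. We write $H_n$, $f_n$ and so on for quantities formed with $(\beta_n,h_n)$.

For $\sigma\in\{1,\dots,q\}^n$, let $N=\sum_k e_{\sigma_k}$ be the vector of colour counts. The Curie–Weiss Potts measure is
$$\mu_n(\sigma)\ \propto\ \exp\Big(\frac{\beta_n}{n}\sum_{k<l}\delta_{\sigma_k,\sigma_l}+h_nN_1\Big)\ \propto\ w_n(\sigma):=e^{nH_n(N/n)}.$$
We write $w_n[\varphi;A]=\sum_{\sigma\in A}\varphi(\sigma)w_n(\sigma)$ and $w_n(A)=w_n[1;A]$.

A *phase* is a global minimizer of $f$ on $\Omega$. There are finitely many, by Lemma 2 below. Fix $\varepsilon>0$ smaller than the distance between any two phases, and let
$$A_x=\{|N/n-x|\le\varepsilon\}.$$
Open balls would serve equally well. If there is only one phase, take $\varepsilon=2$, so that $A_x$ is the whole space. Finally, put
$$\Sigma_y=\operatorname{diag}(y)-yy^{\mathsf T},\qquad x(z)=\Big(\frac{1+z}2,\frac{1-z}{2r},\dots,\frac{1-z}{2r}\Big),\qquad u=(-r,1,\dots,1),$$
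$$\beta_0=\frac{4r}q,\qquad h_0=\log r-\frac{2(q-2)}q.$$
Let $\Pi$ be the orthogonal projection onto $\{v: v_1=0,\ \sum_i v_i=0\}$. Its first row and column vanish, and $\Pi_{ij}=\delta_{ij}-1/r$ for $i,j\ge2$.

**Theorem** (Gandolfo–Ruiz–Wouts [GRW, Theorems 3.1, 3.4, 3.5, 3.7]).

**(a) Gaussian fluctuations.** Let $(\beta,h)\ne(\beta_0,h_0)$ and let $x$ be a phase. There are local minimizers $x_n$ of $f_n$ with $x_n\to x$. For any such sequence, under $\mu_n(\,\cdot\mid A_x)$, the vector $W=(N-nx_n)/\sqrt n$ converges in law to the centred Gaussian with covariance
$$K(x)=\Sigma_x(I-\beta\Sigma_x)^{-1},$$
which has rank $q-1$.

**(b) Coexistence probabilities.** Suppose that there are several phases and that $(\beta_n,h_n)=(\beta,h)+(\lambda,\nu)/n+o(1/n)$. Then for every phase $x$,
$$\mu_n(A_x)\to\frac{\tau(x)}{\sum_{\text{phases }x'}\tau(x')},\qquad \tau(x)=\big(1-\beta\min_i x_i\big)^{\frac{2-q}2}\,e^{\lambda|x|^2/2+\nu x_1}.$$

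**(c) The endpoint.** Suppose that $(\beta_n,h_n)=(\beta_0,h_0)+o(n^{-3/4})$. Define $T\in\mathbb R$ and $V$ in the range of $\Pi$ by
$$N=nx(0)+n^{3/4}Tu+n^{1/2}V.$$
Under $\mu_n$, the pair $(T,V)$ converges in law to an independent pair. The limit of $T$ has density proportional to $e^{-4r^4t^4/3}$. For $q\ge3$, the limit of $V$ is centred Gaussian with covariance $\frac{q}{2r(q-2)}\Pi$, of rank $q-2$. For $q=2$, $V=0$.

In [GRW], $x_n$ is the local minimizer nearest to $x$, a choice covered by (a). The matrix $K(x)$ is given there entry by entry, and we recover that form in (7).

## 2. Previous work and what is new

The case $q=2$ goes back to Simon and Griffiths [SG], Ellis and Newman [EN], and Ellis, Newman and Rosen [ENR]. Ellis and Wang [EW] treated $h=0$ using a $q$-dimensional Gaussian transform and Laplace's method. The full theorem is due to [GRW]. Later, Eichelsbacher and Martschink [EM] obtained rates of convergence at fixed parameters by Stein's method. Bhowal and Mukherjee [BM] extended the limit theorems to tensor interactions, for perturbations of the parameters of order $n^{-1/2}$ or $n^{-3/4}$.

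The simplest earlier proof of the full statement that I know is that of [GRW]. It uses seven lemmas and three propositions, and it quotes the phase diagram from earlier papers.

**What is new here is the proof.** It uses two lemmas and two exact identities, and it quotes no result about the Potts or Ising model. The table shows what is removed.

| Step in [GRW] | Replacement |
|---|---|
| Sharp Stirling formula, multivariate Taylor expansion, comparison of lattice sums with integrals, tightness | The exact identity (5) and Lemma 1 |
| Quoted phase diagram and analysis of the Hessian | Lemma 2, in which one third derivative rules out degeneracy |
| Inverse and determinant of the Hessian, combined with the Stirling prefactor | The two nonzero eigenvalues of $\Sigma_x$ |
| A second Laplace analysis at the endpoint, in $q-1$ variables on two scales | The scalar integral (8) and Lemma 1 again |

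The individual devices are classical. Changing measure to an i.i.d. law centred at the optimum is Cramér's idea. Martin-Löf [ML] and Bolthausen [Bo] developed it for Laplace approximations, and [DM] uses it for Ising models. The Gaussian integral in Section 6 is the Hubbard–Stratonovich transform of [EN], read as a mixture of i.i.d. laws as in [BBE]. We apply it only in the one degenerate direction. The coordinate $z$ and its even–odd splitting come from [BGRW]. Step 1 of Lemma 2 is the argument of [KS, BCC, GRW].

We use two textbook results.

* **Central limit theorem.** For each $n$, let $X_1,\dots,X_n$ be i.i.d. centred vectors, bounded uniformly in $n$, with covariance $\Sigma_n\to\Sigma$. Then $n^{-1/2}\sum_kX_k$ converges in law to the centred Gaussian law $\mathcal N_\Sigma$ with covariance $\Sigma$.
* **Bernstein's inequality.** Let $\xi_k$ be independent and centred, with $|\xi_k|\le m$ and $\sum_k\operatorname{Var}\xi_k\le\rho$. Then $P(\sum_k\xi_k\ge t)\le\exp\big(-\frac{t^2}{2(\rho+mt/3)}\big)$ for $t\ge0$.

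Below, $\|\cdot\|$ is the operator norm, $g$ and $\varphi$ are bounded continuous functions, and $\mathcal N_\Sigma[g]=\int g\,d\mathcal N_\Sigma$. For $y\in\Omega$, $P_y$ is the law of $n$ i.i.d. spins with distribution $y$. Under $P_y$, each $e_{\sigma_k}$ has mean $y$ and covariance $\Sigma_y$.

## 3. A reweighted central limit theorem

**Lemma 1.** Let $\rho>0$ satisfy $\beta\rho<1$, and let $\delta>0$ be sufficiently small in terms of $\beta$ and $\rho$. For each $n$, let $X_1,\dots,X_n$ be i.i.d. centred vectors in $\mathbb R^q$ with $|X_k|\le2$, whose covariance $\Sigma_n$ satisfies $\|\Sigma_n\|\le\rho$. Put
$$Y=n^{-1/2}\sum_kX_k,\qquad L=e^{\beta_n|Y|^2/2}\,\mathbf 1\{|Y|\le\delta\sqrt n\}.$$

(i) There are $p>1$, $C$ and $n_0$, not depending on the law of the $X_k$, such that $E L^p\le C$ for $n\ge n_0$.

(ii) If $\Sigma_n\to\Sigma$, then
$$E[g(Y)L]\to\det(I-\beta\Sigma)^{-1/2}\,\mathcal N_{\Sigma(I-\beta\Sigma)^{-1}}[g].$$

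*Proof.* Take $\delta<1$ so small that $\gamma:=(1-\delta)^2/(\rho+\delta)>\beta$. Choose a finite set $\mathcal U$ of unit vectors such that $\max_{v\in\mathcal U}v\cdot y\ge(1-\delta)|y|$ for all $y\in\mathbb R^q$. Bernstein's inequality for each $v\cdot Y$, with $m=2/\sqrt n$, gives
$$P(|Y|\ge t)\le|\mathcal U|\,e^{-\gamma t^2/2}\qquad(0\le t\le\delta\sqrt n).$$
Choose $p>1$ and $\beta'$ with $p\beta<\beta'<\gamma$. As soon as $p\beta_n\le\beta'$,
$$EL^p\le1+\int_0^{\delta\sqrt n}\beta't\,e^{\beta't^2/2}\,P(|Y|\ge t)\,dt\le1+\frac{|\mathcal U|\,\beta'}{\gamma-\beta'}.$$
This proves (i).

By (i), $g(Y)L$ is uniformly integrable. The central limit theorem therefore gives
$$E[g(Y)L]\to\int g(y)e^{\beta|y|^2/2}\,d\mathcal N_\Sigma(y).$$
In one dimension, $e^{\beta y^2/2}\,d\mathcal N_\ell=(1-\beta\ell)^{-1/2}\,d\mathcal N_{\ell/(1-\beta\ell)}$ whenever $\beta\ell<1$. Applying this in an orthonormal eigenbasis of $\Sigma$ proves (ii). ∎

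## 4. The phases

Every $y\in\Omega$ is an orthogonal sum $y=x(z)+v$, with $z=2y_1-1$ and $v=\Pi y$. Since $|x(z)|^2=\big(q(1+z^2)+2(q-2)z\big)/(4r)$, we have
$$H(y)=\text{const}+y_1\log r+\frac J2z^2+Bz+\frac\beta2|v|^2,\tag{1}$$
where
$$J=\frac\beta{\beta_0},\qquad B=\frac12\Big(h-\log r+\frac{\beta(q-2)}{2r}\Big).$$
Note that $(J,B)=(1,0)$ exactly when $(\beta,h)=(\beta_0,h_0)$.

Write $x(z)=(a,b,\dots,b)$, so that $a+rb=1$. Comparing entries shows that
$$\Sigma_{x(z)}=\frac{ab}r\,uu^{\mathsf T}+b\,\Pi.\tag{2}$$
Since $|u|^2=qr$ and $\Pi u=0$, the eigenvalues are $qab$ (once), $b$ ($q-2$ times) and $0$. Also
$$\beta qab=J(1-z^2).\tag{3}$$

**Lemma 2.** Every phase $x$ equals $x(z)=(a,b,\dots,b)$ with $a\ge b>0$, up to a permutation of coordinates if $h=0$. The number $|z|$ is the same for all phases. If $(\beta,h)\ne(\beta_0,h_0)$, then $\beta\|\Sigma_x\|<1$. At $(\beta_0,h_0)$, the only phase is $x(0)$.

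*Proof. Step 1: shape.* All coordinates of $x$ are positive, because $t\log t$ has slope $-\infty$ at $0$. If $h>0$, then $x_1$ is a largest coordinate, since otherwise a swap would lower $f$. If $h=0$, permute the coordinates so that this holds.

For $j\ge2$, the second derivative of $f$ in the direction $e_1-e_j$ is nonnegative. Hence $2\beta\le1/x_1+1/x_j\le2/x_j$, that is, $\beta x_j\le1$. The function $\log t-\beta t$ is strictly increasing where $\beta t\le1$, and by stationarity it takes the same value at $x_2,\dots,x_q$. These coordinates are therefore equal, and $x=x(z)$.

*Step 2: the value of $|z|$.* The point $z\in(-1,1)$ minimizes $F(t)=f(x(t))$ on $[-1,1]$. By (1),
$$F'(t)=\operatorname{artanh}t-Jt-B,$$
so $F(t)+Bt$ is even. Thus $|z|$ minimizes $\min(F(t),F(-t))$ on $[0,1]$, and this function has derivative $\operatorname{artanh}t-Jt-|B|$. The derivative is strictly convex, is nonpositive at $0$, and tends to $+\infty$ at $1$. So for some $s\in[0,1)$ it is negative on $(0,s)$ and positive on $(s,1)$. Hence $|z|=s$.

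At $(\beta_0,h_0)$ we have $s=0$. Permutations then give no further phase. Indeed, for $q=2$ the vector $x(0)$ is symmetric. For $q\ge3$ we have $h_0=2(\operatorname{artanh}t-t)>0$, where $t=(q-2)/q$.

*Step 3: nondegeneracy.* Since $qa\ge1$, the largest eigenvalue in (2) is $qab$. By (3),
$$1-\beta\|\Sigma_x\|=1-J(1-z^2)=(1-z^2)F''(z)\ge0.$$
If $F''(z)=0$, then minimality forces $F'''(z)=2z/(1-z^2)^2$ to vanish too. Then $z=0$, and $F''(0)=F'(0)=0$ gives $(J,B)=(1,0)$. ∎

**Localization.** We need only the crude estimate $\log k!=k\log k-k+O(\log n)$ for $0\le k\le n$. Together with the uniform convergence $f_n\to f$, it gives $w_n(N=ny)=e^{-nf(y)+o(n)}$, uniformly over the at most $(n+1)^q$ possible values $y$ of $N/n$. These values become dense in $\Omega$. So if $\mathcal C\subset\Omega$ is compact and contains no phase, and $U$ is a neighbourhood of any one phase, then
$$w_n(N/n\in\mathcal C)=o\big(w_n(N/n\in U)\big).\tag{4}$$

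## 5. Proof of (a) and (b)

In both parts $(\beta,h)\ne(\beta_0,h_0)$; for (b) this follows from Lemma 2. Let $x$ be a phase, and let $x_n^*$ minimize $f_n$ on $\{y\in\Omega:|y-x|\le\varepsilon\}$. Since $f_n\to f$ uniformly and $x$ is the only phase in this set, $x_n^*\to x$. So $x_n^*$ is a local minimizer of $f_n$ for large $n$.

Now let $x_n\to x$ be any sequence of local minimizers. For large $n$ the coordinates of $x_n$ are positive, and stationarity says that $\partial_iH_n(x_n)-\log x_{n,i}$ does not depend on $i$. As $H_n$ is quadratic, every $y\in\Omega$ satisfies
$$H_n(y)=H_n(x_n)+\sum_i(y_i-x_{n,i})\log x_{n,i}+\frac{\beta_n}2|y-x_n|^2.$$
Taking $y=N/n$ gives the exact identity
$$\boxed{\,w_n(\sigma)=e^{-nf_n(x_n)}\,e^{\beta_n|W|^2/2}\,P_{x_n}(\sigma).\,}\tag{5}$$

Under $P_{x_n}$, the vectors $X_k=e_{\sigma_k}-x_n$ are i.i.d. and centred, and their normalized sum is $W$. Their covariance tends to $\Sigma_x$, and $\beta\|\Sigma_x\|<1$. So Lemma 1 applies, with $\rho$ slightly above $\|\Sigma_x\|$ and with $\delta<\varepsilon$. Together with (5), it gives
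$$e^{nf_n(x_n)}\,w_n[g(W);D]\to\det(I-\beta\Sigma_x)^{-1/2}\,\mathcal N_{K(x)}[g],\tag{6}$$
where $D=\{|N/n-x_n|\le\delta\}$. For large $n$ we have $\{|N/n-x|\le\delta/2\}\subset D\subset A_x$. By (4), the limit (6) therefore also holds with $A_x$ in place of $D$.

**Part (a).** Divide (6) by its case $g=1$. The rank of $K(x)$ is $q-1$ by (2). ∎

**Part (b).** Take $x_n=x_n^*$ and $g=1$. The functions $\Delta_n=n(f-f_n)$ converge uniformly to $\Delta(y)=\lambda|y|^2/2+\nu y_1$. Since $f_n(x_n)\le f_n(x)$ and $f(x)\le f(x_n)$,
$$\Delta_n(x)\le n\big(f(x)-f_n(x_n)\big)\le\Delta_n(x_n).$$
So the middle term tends to $\Delta(x)$. By (2) and (3),
$$\det(I-\beta\Sigma_x)=\big(1-J(1-z^2)\big)(1-\beta b)^{q-2}.$$
Hence (6) becomes
$$e^{n\min f}\,w_n(A_x)\to\big(1-J(1-z^2)\big)^{-1/2}\,\tau(x).$$
The first factor on the right is the same for all phases, by Lemma 2. The points of $\Omega$ lying in none of the $\varepsilon$-balls, or in more than one, are at positive distance from the phases. So by (4) the total weight is $(1+o(1))\sum_xw_n(A_x)$, and (b) follows. ∎

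**The entries of $K(x)$.** For $x=(a,b,\dots,b)$, put
$$\kappa=\Big(\frac1{ab}-q\beta\Big)^{-1},\qquad\alpha=\frac{1/a-\beta}{1/b-\beta}.$$
By (2), $K(x)=(\kappa/r)uu^{\mathsf T}+(1/b-\beta)^{-1}\Pi$. The relation $a+rb=1$ gives $(1/b-\beta)^{-1}=\kappa(1+r\alpha)$. Therefore, for distinct $i,j\ge2$,
$$K_{11}=(q-1)\kappa,\qquad K_{1i}=-\kappa,\qquad K_{ii}=\big(1+(q-2)\alpha\big)\kappa,\qquad K_{ij}=-\alpha\kappa.\tag{7}$$
This is the matrix of [GRW]. For a permuted phase, its rows and columns are permuted accordingly.

## 6. Proof of (c)

Put $M=2N_1/n-1$ and $S=n^{1/4}M$. Since $x(z)=x(0)-zu/(2r)$,
$$\frac Nn=x(M)+\frac V{\sqrt n},\qquad V=n^{-1/2}\sum_k\Pi e_{\sigma_k},\qquad S=-2rT.$$

**The mixture.** Write $P_\theta$ and $E_\theta$ for probability and expectation under $P_{x(\tanh\theta)}$. Explicitly,
$$P_\theta(\sigma)=r^{N_1-n}\,e^{n\theta M}\,(2\cosh\theta)^{-n}.$$
Use (1), and write $e^{n(J_nM^2/2+B_nM)}$ as a Gaussian integral. Up to factors independent of $\sigma$,
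$$w_n(\sigma)\propto e^{\beta_n|V|^2/2}\,r^{N_1}\int_{\mathbb R}e^{n\theta M-n(\theta-B_n)^2/(2J_n)}\,d\theta.$$
Substituting $\theta=n^{-1/4}t$ gives the second exact identity,
$$\boxed{\,w_n(\sigma)\propto\int_{\mathbb R}e^{\beta_n|V|^2/2}\,P_\theta(\sigma)\,e^{-nG(\theta)+\zeta_nt^2/2+\eta_nt}\,dt,\,}\tag{8}$$
where
$$G(\theta)=\frac{\theta^2}2-\log\cosh\theta,\qquad\zeta_n=\sqrt n\,\Big(1-\frac1{J_n}\Big),\qquad\eta_n=\frac{n^{3/4}B_n}{J_n}.$$
By hypothesis, $\zeta_n\to0$ and $\eta_n\to0$. The function $G$ is even and strictly increasing on $[0,\infty)$. It is asymptotic to $\theta^4/12$ at $0$ and to $\theta^2/2$ at infinity. Hence $G(\theta)\ge c\min(\theta^2,\theta^4)$ for some $c>0$.

**Applying Lemma 1.** Under $P_\theta$, the vectors $\Pi e_{\sigma_k}$ are i.i.d. and centred. By (2), their covariance is $(1-\tanh\theta)\Sigma$, where $\Sigma=\Pi/(2r)$. We have $\beta_0\|\Sigma\|<1$, since this number is $2/q$ for $q\ge3$ and $0$ for $q=2$.

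Fix $\rho$ with $\|\Sigma\|<\rho<1/\beta_0$. Fix $\theta_0>0$ such that the covariance has norm at most $\rho$ for $|\theta|\le\theta_0$. Take $\delta$ as in Lemma 1, small enough that also $\beta_0\delta^2<G(\theta_0)$. Let
$$D=\{|V|\le\delta\sqrt n\},\qquad L=e^{\beta_n|V|^2/2}\mathbf 1_D.$$
Since $x(0)$ is the only phase, (4) gives $\mu_n(D)\to1$. By (8), there is $c_n>0$, independent of $\varphi$ and $g$, such that
$$c_n\,w_n[\varphi(S)g(V);D]=\int_{\mathbb R}E_\theta[\varphi(S)g(V)L]\;e^{-nG(\theta)+\zeta_nt^2/2+\eta_nt}\,dt.\tag{9}$$

**Pointwise limit.** Fix $t$. Then $\theta\to0$ and $nG(\theta)\to t^4/12$. Under $P_\theta$, the variable $S$ has mean $n^{1/4}\tanh\theta\to t$ and variance at most $n^{-1/2}$, so $S\to t$ in probability. Since $L$ is uniformly integrable by Lemma 1(i), we may replace $\varphi(S)$ by $\varphi(t)$. By Lemma 1(ii), the integrand in (9) then tends to
$$\det(I-\beta_0\Sigma)^{-1/2}\;\mathcal N_{K_0}[g]\;\varphi(t)\,e^{-t^4/12},\qquad K_0=\Sigma(I-\beta_0\Sigma)^{-1}.$$

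**Domination.** Let $n$ be large. For $|\theta|\le\theta_0$, Lemma 1(i) bounds $E_\theta L$ by a constant. For $|\theta|>\theta_0$, we have $L\le e^{\beta_n\delta^2n/2}\le e^{nG(\theta)/2}$. In both cases, the absolute value of the integrand is at most
$$C\exp\big(-\tfrac12nG(\theta)+\tfrac12\zeta_nt^2+\eta_nt\big).$$
For any $R>0$ and $n\ge R^2$,
$$nG(\theta)\ge c\min(\sqrt n\,t^2,\,t^4)\ge c(Rt^2-R^2).$$
Since $\zeta_n$ and $\eta_n$ are bounded, a large fixed $R$ bounds the integrand by $C'e^{-t^2}$.

**Conclusion.** Apply dominated convergence in (9), and divide by the case $\varphi=g=1$. This gives
$$E_{\mu_n}[\varphi(S)g(V)]\to\frac{\int\varphi(t)e^{-t^4/12}\,dt}{\int e^{-t^4/12}\,dt}\;\mathcal N_{K_0}[g].$$
Taking $\varphi$ and $g$ to be complex exponentials shows that $(S,V)$ converges in law to an independent pair with these marginals. Finally, $S^4/12=4r^4T^4/3$, and for $q\ge3$,
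$$K_0=\frac{\Pi}{2r(1-2/q)}=\frac{q}{2r(q-2)}\,\Pi.$$
This proves (c). ∎

**Remark.** The argument needs only that $\zeta_n$ and $\eta_n$ converge, so it covers the whole critical window. If $\sqrt n(J_n-1)\to\zeta$ and $n^{3/4}B_n\to\eta$, then (c) holds with the limit density of $S=-2rT$ proportional to $e^{-t^4/12+\zeta t^2/2+\eta t}$. The linear term appears in [BM]. For $q=2$, the quadratic term is classical; see [BBE].
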